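\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\coker}{\operatorname{coker}}
\newcounter{para}[section]
\renewcommand{\thepara}{\arabic{section}.\arabic{para}}
\renewcommand{\theequation}{\arabic{section}.\alph{equation}}
\newcommand{\neu}[1]{\par\medskip\refstepcounter{para}\label{#1}{\bf(\thepara)}\qquad}
\newcommand{\zit}[1]{(\ref{#1})}
\newcommand{\qed}{\hfill$\Box$\par}

\begin{document}

\title{Obstructions for Toric Singularities via the Open Torus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Altmann's formulas for $T^1$, $T^2$, and the cup product of an affine toric
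variety are given a short, elementary proof. It also shows that his cup
product formula holds without smoothness in codimension two.
\end{abstract}

\tableofcontents

%
\section{Introduction}\label{s1}

\neu{11}
The first order deformations of an affine variety $Y=\Spec A$ form a module
$T^1_Y$. Such a deformation extends to second order exactly when its square
under the cup product $T^1_Y\times T^1_Y\to T^2_Y$ vanishes.

For toric $Y$, Altmann \cite{T1,T2} expressed these objects through the linear
relations among the generators of the semigroup. His description of $T^1_Y$ is
general. Those of $T^2_Y$ and of the product require smoothness in codimension
two; otherwise he obtains a subspace of $T^2_Y$.

\neu{12}
The proof in \cite{T2} identifies $T^i_Y$ with Ext groups, constructs four
terms of a free resolution of $\Omega^1_Y/\mathrm{torsion}$, and simplifies the
dual complex. A separate calculation shows that the product formula is well
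defined. Altmann and Sletsj{\o}e \cite{AS} found a second proof of the
formulas for $T^i_Y$, which reaches arbitrary cones and higher $T^i$. It uses
the Harrison cohomology of monoids \cite{Sl}, a spectral sequence, and an
inductive vanishing theorem. Filip \cite{Fi} studied the product in that
setting, correcting \cite{Sl}. For $T^1_Y$ alone, there is a direct approach by
Egert and S\"u{\ss} \cite{ES}.

We will prove the theorems (3.3)--(3.6) of \cite{T2} from the definitions. Let
$I$ be the ideal of $Y$ and $B$ the coordinate ring of the open torus. Then
$T^2_Y$ is the cokernel of $\Hom(I,B)\to\Hom(I,B/A)$. A map $I\to B/A$ is a
compatible system of polar parts along the invariant divisors. Each polar part
comes from a derivation, and therefore from a linear form. This gives
Altmann's complex. The product formula then follows from the Leibniz rule, and
it is well defined by construction.

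Apart from basic facts on polytopes and localization, we use only that the
relations of a regular sequence are generated by the Koszul relations. The
theorems are stated in \S\ref{s3} and proved in \S\ref{s4} and \S\ref{s5}. In
\S\ref{s6} we remove the smoothness assumption. Ingredients with earlier
sources are credited where they occur.

%
\section{The general definitions}\label{s2}

\neu{21}
Let $A=P/I$ with $P$ a polynomial ring over $\C$. Choose generators $f_k$ of
$I$, possibly infinitely many, and let $F$ be the free $P$-module on symbols
$e_k$. Denote by $\cR$ the kernel of $F\to I$, $e_k\mapsto f_k$, and by
$\cR_0\subseteq\cR$ the submodule generated by the Koszul relations
$f_ke_l-f_le_k$. With $\Hom=\Hom_P$, one defines
\begin{align*}
T^1_Y&=\coker\big(\Der_\C(P,A)\to\Hom(I,A)\big),\\
T^2_Y&=\coker\big(\Hom(F,A)\to\Hom(\cR/\cR_0,A)\big).
\end{align*}

\neu{22}
Given $\varphi,\psi\in\Hom(I,A)$, lift $\varphi(f_k)$ to $g_k\in P$ and
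$\psi(f_k)$ to $h_k\in P$. For $\rho=\sum_k\rho_ke_k\in\cR$, both
$\sum_k\rho_kg_k$ and $\sum_k\rho_kh_k$ lie in $I$. The cup product is the
class of the map
\[
(\varphi\cup\psi)(\rho)=
-\psi\Big(\sum_k\rho_kg_k\Big)-\varphi\Big(\sum_k\rho_kh_k\Big).
\]
This is the definition of \cite[(2.3)]{T2}, sign included, with the auxiliary
coefficients $\lambda$ eliminated.

%
\section{The toric formulas}\label{s3}

\neu{31}
Let $M,N$ be dual lattices and $\sigma\subseteq N_\R$ a pointed rational
polyhedral cone with primitive ray generators $a^1,\dots,a^n$. We use the
following notation.
\begin{itemize}
\item
$\Lambda=\sigma^\vee\cap M$, $A=\C[\Lambda]\subseteq B=\C[M]$, and $Y=\Spec A$.
Monomials of $B$ are written $x^m$, and $m\geq m'$ means $m-m'\in\Lambda$.
\item
A face of $\sigma$ is {\em smooth} if it is spanned by part of a basis of $N$.
The face $0$ and the rays are smooth. Smoothness of $Y$ in codimension two
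means that all 2-faces are smooth.
\item
$E$ is a finite generating set of $\Lambda$, for instance the Hilbert basis.
The map $\pi:\Z^E\to M$ sends the unit vector $\epsilon^r$ to $r$. We put
$L=\ker\pi$ and $L(E')=L\cap\Z^{E'}$ for $E'\subseteq E$. If $q=q^+-q^-$ is the
splitting of $q\in L$ into its positive and negative parts, then
$\bar q:=\pi(q^+)=\pi(q^-)$.
\item
$P=\C[z_r\,|\;r\in E]$ maps onto $A$ by $z_r\mapsto x^r$. As generators of the
kernel $I$ we take all
\[
f_{\alpha\beta}=z^\alpha-z^\beta\qquad
(\alpha,\beta\in\N^E,\ \pi(\alpha)=\pi(\beta)).
\]
All modules of \S\ref{s2} are then formed with this presentation, and
$T^i_Y(-R)$ denotes the homogeneous part of degree $-R\in M$.
\item
$G^*=\Hom_\Z(G,\C)$ for an Abelian group $G$. Such linear forms always extend
from a subgroup to the whole group.
\end{itemize}

\neu{32}
For $R\in M$ and a face $\tau$ of $\sigma$, let
\[
K^R_\tau=\{\ell\in\Lambda\,|\;\langle a^i,\ell\rangle<\langle a^i,R\rangle
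\mbox{ for all }a^i\in\tau\},\qquad
E^R_\tau=E\cap K^R_\tau,\qquad L^R_\tau=L(E^R_\tau).
\]
The index $i$ stands for the ray through $a^i$, and $ij$ always stands for a
2-face $\langle a^i,a^j\rangle$ with $i<j$. Note that $L^R_0=L$, and that
$\bigcup_iK^R_i$ consists of the $\ell\in\Lambda$ with $\ell\not\geq R$. If a
sum of elements of $\Lambda$ lies in $K^R_\tau$, then so does each summand.
Hence
\begin{equation}\label{supp}
\pi(\alpha)=\pi(\beta)\in K^R_\tau\quad\Longrightarrow\quad
\alpha-\beta\in L^R_\tau\qquad(\alpha,\beta\in\N^E).
\end{equation}
With $E^R_\cup=\bigcup_iE^R_i$, consider the complex in degrees $0,1,2$
\[
C^\bullet(R):\qquad
L(E^R_\cup)^*\longrightarrow\bigoplus_i(L^R_i)^*\longrightarrow
\bigoplus_{ij}(L^R_{ij})^*.
\]
The first map is restriction; the second sends $(\psi_i)$ to the restrictions
of the $\psi_i-\psi_j$. These are the first terms of the complex
$L(E^R)^*_\bullet\otimes\C$ of \cite{T2}, where $E^R_\cup$ is called $E^R_0$.

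\neu{33}
{\bf Theorem} (Altmann){\bf:}
{\em
\begin{itemize}
\item[(1)] $T^1_Y(-R)=H^0(C^\bullet(R))$.
\item[(2)] $T^2_Y(-R)\supseteq H^1(C^\bullet(R))$.
\item[(3)] Equality holds in (2) if $Y$ is smooth in codimension two.
\item[(4)] For $\ell\in\Lambda$, multiplication by $x^\ell$ on these spaces is
induced by the restriction map $C^\bullet(R)\to C^\bullet(R-\ell)$.
\end{itemize}
}

\neu{34}
The identifications can be made explicit. For $T^2_Y$ we use the relations
\[
\mathbf r(\alpha,\beta;\gamma)=e_{\alpha+\gamma,\beta+\gamma}-z^\gamma
e_{\alpha\beta},\qquad
\mathbf s(\alpha,\beta,\gamma)=e_{\beta\gamma}-e_{\alpha\gamma}+e_{\alpha\beta}.
\]
They generate $\cR$. Indeed, modulo them every element of $F$ is a $\C$-linear
combination of those $e_{\alpha\beta}$ with $\alpha\neq\beta$ and $\beta$ a
fixed base point of its $\pi$-fibre, and the corresponding $f_{\alpha\beta}$
are linearly independent.

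{\bf Theorem} (Altmann){\bf:}
{\em
\begin{itemize}
\item[(1)]
Let $\varphi\in L^*$ vanish on all $L^R_i$. Its restriction to $L(E^R_\cup)$
corresponds to the class in $T^1_Y(-R)$ of
$\,f_{\alpha\beta}\mapsto\varphi(\alpha-\beta)\,x^{\pi(\alpha)-R}$.
\item[(2)]
A cocycle $(\psi_i)\in C^1(R)$ corresponds to the class in $T^2_Y(-R)$ of a
well defined map $\cR/\cR_0\to A$ with
$\mathbf s(\alpha,\beta,\gamma)\mapsto0$ and
\[
\mathbf r(\alpha,\beta;\gamma)\mapsto
\begin{cases}
\psi_i(\alpha-\beta)\,x^{\pi(\alpha+\gamma)-R}&
\mbox{if }\pi(\alpha)\in K^R_i\mbox{ and }\pi(\alpha+\gamma)\geq R,\\
0&\mbox{if }\pi(\alpha)\geq R\mbox{ or }\pi(\alpha+\gamma)\not\geq R.
\end{cases}
\]
\end{itemize}
}

\neu{35}
Let $\varphi,\psi\in L^*$ vanish on all $L^R_i$ and on all $L^S_i$,
respectively. They define elements of $T^1_Y(-R)$ and $T^1_Y(-S)$. Choose any
map of sets $\Phi:M\to\Z^E$ with $\pi\circ\Phi=\mathrm{id}$ and
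$\Phi(\Lambda)\subseteq\N^E$. For $q\in L$ put
\[
t(q)=\varphi(q)\,\psi\big(\Phi(\bar q-R)+\Phi(R)-q^-\big)
+\psi(q)\,\varphi\big(\Phi(\bar q-S)+\Phi(S)-q^+\big).
\]

{\bf Theorem} (Altmann){\bf:}
{\em Let $Y$ be smooth in codimension two.
\begin{itemize}
\item[(1)]
Every $q\in L^{R+S}_i$ is a sum of relations $q^k\in L^{R+S}_i$ with
$\bar q^k\in K^{R+S}_i$.
\item[(2)]
The number $t_i(q):=\sum_kt(q^k)$ is independent of this decomposition. The
$t_i$ form a cocycle in $C^1(R+S)$, and its class is
$\varphi\cup\psi\in T^2_Y(-R-S)$.
\end{itemize}
}

%
\section{Proof of the formulas for $T^1$ and $T^2$}\label{s4}

\neu{41}
We first express $T^2_Y$ by maps defined on $I$. Given $w\in\Hom(I,B/A)$, lift
the composition $F\to I\to B/A$ to a map $u:F\to B$. Then $u(\cR)\subseteq A$,
and $u(\cR_0)=0$ because $IB=0$. Since $u$ is unique up to $\Hom(F,A)$, the
class
\[
\delta(w):=[-u|_\cR]\in T^2_Y
\]
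depends only on $w$. The map $\delta$ is $A$-linear and preserves degrees.
(The modules $\Hom(I,\,\cdot\,)$ are graded, as $I$ is finitely generated.)

{\bf Lemma:} {\em The sequence
$\;\Hom(I,B)\to\Hom(I,B/A)\stackrel{\delta}{\to}T^2_Y\to0\;$ is exact.}

{\bf Proof:}
We have $\delta(w)=0$ iff $u$ can be chosen to vanish on $\cR$, that is, iff
$w$ lifts to a map $I\to B$.

For surjectivity it suffices to extend a given $\theta:\cR/\cR_0\to A$ to a map
$F\to B$; the negative of the extension induces the required $w$. Invert all
$z_r$, and mark the localized objects by a prime. Thus $P'=\C[\Z^E]$ and
$A'=B$. Since $\Z^E\cong L\oplus M$, a basis $(q_\nu)$ of $L$ gives a regular
sequence $(z^{q_\nu}-1)$ generating $I'$. Lift its members to $y_\nu\in F'$.
Then
\[
F'=\cR'+\textstyle\sum_\nu P'y_\nu.
\]
The two summands intersect inside $\cR_0'$, because a regular sequence has only
Koszul relations. So we may take $\theta'$ on the first summand and $0$ on the
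second.
\qed

{\bf Remark:} Up to sign, $\delta$ is induced by the connecting map of
Lichtenbaum and Schlessinger \cite{LS} for $0\to A\to B\to B/A\to0$. Comparison
with a smooth localization is a familiar device for curves; for monomial curves
cf.\ \cite{Bu}.

\neu{42}
Next we split $B/A$ into polar parts. For a face $\tau$ let
\[
W_\tau=B\,\big/\operatorname{span}_\C\{x^m\,|\;\langle a^i,m\rangle\geq0
\mbox{ for some }a^i\in\tau\}.
\]
This is a module over $\C[\tau^\vee\cap M]\supseteq A$, and $W_0=B$. For
$\ell\in\Lambda$ we have
\begin{equation}\label{nonzero}
x^{\ell-R}\neq0\mbox{ in }W_\tau\quad\Longleftrightarrow\quad\ell\in K^R_\tau.
\end{equation}

{\bf Lemma:} {\em The projections and their differences give an exact sequence}
\[
0\to B/A\longrightarrow\bigoplus_iW_i\longrightarrow\bigoplus_{ij}W_{ij}.
\]

{\bf Proof:}
Fix a degree $m\in M$. If $m\in\Lambda$, all terms vanish. Otherwise let $G$ be
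the nonempty graph whose vertices are the $a^i$ with $\langle a^i,m\rangle<0$
and whose edges are the 2-faces spanned by two of them. The sequence becomes
$0\to\C\to\C^{\rm vertices}\to\C^{\rm edges}$, so we must show that $G$ is
connected.

Write $\sigma$ as the cone over a polytope. From any vertex at which $m$ is not
minimal, some edge of the polytope leads to a smaller value of $m$. Hence every
vertex of $G$ is joined within $G$ to the face on which $m$ is minimal. The
edge graph of that face is connected and lies in $G$.
\qed

{\bf Remark:} The $W_\tau$ are the terms of the equivariant Cousin complex,
cf.\ \cite{Ke}. The connectedness of $G$ is also used in \cite[(3.5)]{T2}.

\neu{43}
For $\psi\in(\Z^E)^*$ let $\partial_\psi$ be the derivation
$z^\alpha\mapsto\psi(\alpha)z^\alpha$ of $P$ or $P'$. A derivation is
determined by its values on the variables, so every derivation $P\to W_\tau$ of
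degree $-R$ has the form $x^{-R}\partial_\psi$. Its restriction to $I$ is the
$P$-linear map
\begin{equation}\label{kappa}
f_{\alpha\beta}\mapsto\psi(\alpha-\beta)\,x^{\pi(\alpha)-R}\in W_\tau.
\end{equation}
By \eqref{nonzero} and \eqref{supp}, this map depends only on the restriction
of $\psi$ to $L^R_\tau$. We obtain linear maps
\[
\kappa_\tau:(L^R_\tau)^*\longrightarrow\Hom(I,W_\tau)(-R),
\]
which are compatible with passing to larger faces.

{\bf Lemma:} {\em Let $\tau$ be smooth. Then
\begin{itemize}
\item[(1)] $L^R_\tau$ is generated by the $q\in L$ with $\bar q\in K^R_\tau$, and
\item[(2)] $\kappa_\tau$ is bijective.
\end{itemize}
}

{\bf Proof:}
Put $\Gamma=\N^E+\Z^{E\cap\tau^\perp}$. Both claims will follow from the
existence of an {\em additive} section
\[
\iota:M\to\Z^E\quad\mbox{of $\pi$ with}\quad\iota(\Lambda)\subseteq\Gamma.
\]
To construct it, choose $v\in\Lambda$ with $\tau=\sigma\cap v^\perp$. For
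$k\gg0$, any $m\in\tau^\vee\cap M$ is the difference of the elements $m+kv$ and
$kv$ of $\Lambda$. Elements of $\Lambda\cap\tau^\perp$ are sums of elements of
$E\cap\tau^\perp$. Hence $m$ has a preimage in $\Gamma$, and even one in
$\Z^{E\cap\tau^\perp}$ if $m\in\tau^\perp$. By smoothness,
$\tau^\vee\cap M=\N^d\times\Z^{d'}$ in a suitable basis of $M$. Let $\iota$ send
the basis vectors to such preimages.

(1) The relations in question lie in $L^R_\tau$ by \eqref{supp}. For
$r\in E^R_\tau$ put $p(r)=\epsilon^r-\iota(r)\in L$. In the coordinates outside
$\tau^\perp$ we have $p(r)^+\leq\epsilon^r$. Thus
$\langle a^i,\overline{p(r)}\rangle\leq\langle a^i,r\rangle$ for all
$a^i\in\tau$, and so $\overline{p(r)}\in K^R_\tau$. Every $q\in L^R_\tau$
satisfies
\[
q=q-\iota(\pi(q))=\sum_{r\in E^R_\tau}q_r\,p(r).
\]

(2) If $\kappa_\tau(\psi)=0$, then evaluation at $f_{q^+q^-}$ gives $\psi(q)=0$
whenever $\bar q\in K^R_\tau$. Hence $\psi=0$ by (1).

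Conversely, let $w:I\to W_\tau$ have degree $-R$. The $z_r$ with
$r\in\tau^\perp$ act invertibly on $W_\tau$, so $w$ extends to the localization
$I\,\C[\Gamma]$. Let $g\mapsto\hat g$ be the ring homomorphism
$P\to\C[\Gamma]$ with $z^\alpha\mapsto z^{\iota(\pi(\alpha))}$. It preserves
degrees, kills $I$, and satisfies $g-\hat g\in I\,\C[\Gamma]$. Therefore
\[
D(g):=w(g-\hat g)
\]
is a map $P\to W_\tau$ of degree $-R$ extending $w$. It is a derivation,
because $gh-\hat g\hat h=g\,(h-\hat h)+\hat h\,(g-\hat g)$ and $\hat h$ acts on
$W_\tau$ as $h$ does. So $w$ lies in the image of $\kappa_\tau$.
\qed

{\bf Remark:} The $p(r)$ are a variant of the relations in \cite[(5.4)]{T2}.
The construction of $D$ is the usual splitting of the conormal sequence,
applied to the smooth chart belonging to $\tau$. Smoothness of these charts
also underlies \cite[(4.3)]{AS}.

\neu{44}
{\bf Proof of Theorems \zit{33} and \zit{34}:}
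Consider the commutative diagram
\[
\begin{array}{ccccc}
L^*&\longrightarrow&\bigoplus_i(L^R_i)^*&\longrightarrow&
\bigoplus_{ij}(L^R_{ij})^*\\[1ex]
\big\downarrow{\scriptstyle\kappa_0}&&\big\downarrow{\scriptstyle\kappa_i}&&
\big\downarrow{\scriptstyle\kappa_{ij}}\\[1ex]
\Hom(I,B)(-R)&\longrightarrow&\bigoplus_i\Hom(I,W_i)(-R)&\longrightarrow&
\bigoplus_{ij}\Hom(I,W_{ij})(-R).
\end{array}
\]
By Lemma \zit{43}, the first two vertical maps are bijective, and so is the
third if $Y$ is smooth in codimension two.

{\em The formula for $T^2$.} The middle cohomology of the upper row is
$H^1(C^\bullet(R))$, since $L^*\to L(E^R_\cup)^*$ is onto. In the lower row, the
kernel of the second map is $\Hom(I,B/A)(-R)$, by Lemma \zit{42} and left
exactness of $\Hom$. So its middle cohomology is $T^2_Y(-R)$ by Lemma \zit{41}.
This proves \zit{33}(2) and (3).

A cocycle $(\psi_i)$ corresponds to the map $w:I\to B/A$ with
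\[
w(f_{\alpha\beta})=
\begin{cases}
\psi_i(\alpha-\beta)\,x^{\pi(\alpha)-R}&\mbox{if }\pi(\alpha)\in K^R_i,\\
0&\mbox{if }\pi(\alpha)\geq R.
\end{cases}
\]
In particular, the coefficient is independent of the choice of $i$. Read in
$B$, the same formula defines a lift $u:F\to B$. The map $-u$ kills
$\mathbf s(\alpha,\beta,\gamma)$ and sends $\mathbf r(\alpha,\beta;\gamma)$ to
$x^{\pi(\gamma)}u(e_{\alpha\beta})-u(e_{\alpha+\gamma,\beta+\gamma})$. Both
terms vanish if $\pi(\alpha)\geq R$, and they cancel if
$\pi(\alpha+\gamma)\not\geq R$. In the remaining case only the first is left.
This is \zit{34}(2).

{\em The formula for $T^1$.} Since $A=\ker(B\to\bigoplus_iW_i)$, the left square
identifies $\Hom(I,A)(-R)$ with the space of those $\varphi\in L^*$ that vanish
on all $L^R_i$. The identification is given by \eqref{kappa}. A derivation
$x^{-R}\partial_\psi:P\to B$ has values in $A$ iff $\psi(\epsilon^r)=0$ for all
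$r\in E^R_\cup$. The restrictions of these $\psi$ to $L$ are exactly the forms
vanishing on $L(E^R_\cup)$, because $L/L(E^R_\cup)$ embeds into
$\Z^E/\Z^{E^R_\cup}$. Dividing by them gives \zit{33}(1) and \zit{34}(1).

{\em The module structure.} Claim \zit{33}(4) follows from
$x^\ell\cdot x^{-R}\partial_\psi=x^{-(R-\ell)}\partial_\psi$ and the
$A$-linearity of $\delta$.
\qed

%
\section{Proof of the product formula}\label{s5}

\neu{51}
We keep the notation of \zit{22}. On the torus, $\varphi$ and $\psi$ come from
vector fields, and these provide an explicit extension of $\varphi\cup\psi$
from $\cR$ to $F$. Below, derivatives are taken in $P'=\C[\Z^E]$ and then
mapped to $B$.

{\bf Lemma:} {\em Let $\xi,\eta$ be derivations of $P'$ that induce
$\varphi,\psi:I\to A\subseteq B$. Define $u:F\to B$ by
\[
u(e_k)=\eta(g_k)+\xi(h_k)-\xi\eta(f_k).
\]
Then $\varphi\cup\psi=-u|_\cR$.}

{\bf Proof:}
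In $B$ we have $f_k=0$, $g_k=\xi(f_k)$, and $h_k=\eta(f_k)$. For $\rho\in\cR$
put $X=\sum_k\big(\eta(\rho_k)\,\xi(f_k)+\xi(\rho_k)\,\eta(f_k)\big)$. The
Leibniz rule gives
\begin{align*}
-(\varphi\cup\psi)(\rho)
=\textstyle\eta\big(\sum_k\rho_kg_k\big)+\xi\big(\sum_k\rho_kh_k\big)
&=\textstyle X+\sum_k\rho_k\big(\eta(g_k)+\xi(h_k)\big),\\
0=\textstyle\xi\eta\big(\sum_k\rho_kf_k\big)
&=\textstyle X+\sum_k\rho_k\,\xi\eta(f_k).
\end{align*}
Subtract the second line from the first.
\qed

{\bf Remark:} In the Harrison complex, a similar role is played by a cochain of
Sletsj{\o}e \cite{Sl}; see \cite[\S3]{Fi}.

\neu{52}
{\bf Proof of Theorem \zit{35}:}
Part (1) is Lemma \zit{43}(1) for a ray, since $\overline{-q}=\bar q$. For (2),
extend $\varphi$ and $\psi$ to $\Z^E$. By \zit{34}(1), the associated maps
$I\to A$ are induced by
\[
\xi=z^{-\Phi(R)}\partial_\varphi\qquad\mbox{and}\qquad
\eta=z^{-\Phi(S)}\partial_\psi.
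\]
Writing $q=\alpha-\beta$ and $\ell=\pi(\alpha)$, we choose the lifts
\[
g_{\alpha\beta}=\varphi(q)\,z^{\Phi(\ell-R)},\qquad
h_{\alpha\beta}=\psi(q)\,z^{\Phi(\ell-S)}.
\]
They lie in $P$, since by \eqref{supp} we have $\varphi(q)=0$ unless
$\ell\geq R$, and $\psi(q)=0$ unless $\ell\geq S$. The three terms of
$u(e_{\alpha\beta})$ are
\begin{align*}
\eta(g_{\alpha\beta})&=\varphi(q)\,\psi(\Phi(\ell-R))\;x^{\ell-R-S},\\
\xi(h_{\alpha\beta})&=\psi(q)\,\varphi(\Phi(\ell-S))\;x^{\ell-R-S},\\
\xi\eta(f_{\alpha\beta})
&=\big[\psi(\alpha)\,\varphi(\alpha-\Phi(S))
-\psi(\beta)\,\varphi(\beta-\Phi(S))\big]\;x^{\ell-R-S}\\
&=\big[\psi(q)\,\varphi(\alpha-\Phi(S))+\varphi(q)\,\psi(\beta)\big]\;
x^{\ell-R-S}.
\end{align*}
With the constant $c=\psi(\Phi(R))$, this yields
\begin{equation}\label{ut}
u(e_{q^+q^-})=\big(t(q)-c\,\varphi(q)\big)\,x^{\bar q-R-S}
\qquad\mbox{for all }q\in L.
\end{equation}
By Lemma \zit{51} we have $u(\cR)\subseteq A$, and the induced map
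$w:I\to B/A$ of degree $-R-S$ satisfies $\delta(w)=\varphi\cup\psi$. Via the
diagram of \zit{44}, it corresponds to a cocycle $(\chi_i)\in C^1(R+S)$. Adding
the coboundary of $c\,\varphi$ gives another cocycle $(\chi_i+c\,\varphi)$
representing $\varphi\cup\psi$. Comparing \eqref{ut} with \eqref{kappa}, we find
\[
(\chi_i+c\,\varphi)(q)=t(q)\qquad\mbox{whenever }\bar q\in K^{R+S}_i.
\]
The left hand side is linear in $q$. Hence
$(\chi_i+c\,\varphi)(q)=\sum_kt(q^k)$ for every $q\in L^{R+S}_i$ and every
decomposition as in (1). This proves all assertions of (2).
\qed

%
\section{Singularities in codimension two}\label{s6}

\neu{61}
Smoothness in codimension two was needed only for the injectivity of the maps
$\kappa_{ij}$. In general, let $\bar L^R_{ij}\subseteq L^R_{ij}$ be the subgroup
generated by the $q\in L$ with $\bar q\in K^R_{ij}$. These $q$ are precisely the
differences $\alpha-\beta$ with $\alpha,\beta\in\N^E$ and
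$\pi(\alpha)=\pi(\beta)\in K^R_{ij}$. So by \eqref{nonzero} and \eqref{kappa},
the map $\kappa_{ij}$ factors through an injection defined on
$(\bar L^R_{ij})^*$. The arguments of \zit{44} and \zit{52} now apply unchanged
and give the following.

{\bf Corollary:} {\em Replace $L^R_{ij}$ by $\bar L^R_{ij}$ in the definition of
$C^\bullet(R)$. Then $T^2_Y(-R)=H^1(C^\bullet(R))$ for every $\sigma$, and
Theorems \zit{34} and \zit{35} hold with no smoothness assumption.}

This description of $T^2_Y$ is due to Altmann and Sletsj{\o}e
\cite[(5.5)]{AS}. For the product, Filip \cite{Fi} has a different construction
valid for all cones. It involves solving coboundary equations, which he does
explicitly in the Gorenstein degree.

\neu{62}
As an example, take the cone over the rational normal quartic. Here
$a^1=(1,0)$, $a^2=(-1,4)$, and $E$ consists of $r^v=[v,1]$ for $v=0,\dots,4$.
Writing $\epsilon^v$ for the corresponding unit vectors, the relations
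$q_v=\epsilon^{v-1}-2\epsilon^v+\epsilon^{v+1}$ ($v=1,2,3$) form a basis of $L$.
Let $R=S=r^2$. Then $L^R_1=L^R_2=0$, so every $\varphi\in L^*$ defines an
element of $T^1_Y(-R)$. We put $\varphi_v=\varphi(q_v)$. Moreover,
\[
L^{2R}_1=\Z q_1+\Z q_2,\qquad L^{2R}_2=\Z q_2+\Z q_3,\qquad
K^{2R}_{12}=\{0,r^1,r^2,r^3\}.
\]
Thus $\bar L^{2R}_{12}=0$, and
$(\psi_1,\psi_2)\mapsto\psi_1(q_2)-\psi_2(q_2)$ identifies $T^2_Y(-2R)$ with
$\C$.

We decompose $q_2=(q_1+q_2)-q_1$ for $i=1$, and $q_2=(q_3+q_2)-q_3$ for $i=2$.
For $\psi=\varphi$ and $v=1,3$, one finds $t(q_v)=\varphi_v^2$ and
$t(q_v+q_2)=-(\varphi_v+\varphi_2)^2$. Therefore
\[
\varphi\cup\varphi=t_1(q_2)-t_2(q_2)
=2\,(\varphi_3-\varphi_1)(\varphi_1+\varphi_2+\varphi_3).
\]
The quadric splits into two linear factors, in accordance with the two
components of the versal base space found by Pinkham \cite{Pi}.

\end{document}
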